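\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate,geometry}
\numberwithin{equation}{section}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSpin}{GSpin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\rk}{rk}
\newcommand\Nm{\mathrm{Nm}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\A{\mathbb{A}}
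\newcommand\F{\mathbb{F}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\Zp{\mathbb{Z}_p}
\newcommand\Zlp{\mathbb{Z}_{(p)}}
\newcommand\Zpq{\mathbb{Z}_{p^2}}
\newcommand\Qp{\mathbb{Q}_p}
\newcommand\Qpq{\mathbb{Q}_{p^2}}
\newcommand\M{\mathcal{M}}
\newcommand\NN{\mathcal{N}}
\newcommand\OO{\mathcal{O}}
\newcommand\pp{\mathfrak{p}}
\newcommand\mm{\mathfrak{m}}
\newcommand\Lten{\otimes^{\mathbb{L}}}

\begin{document}
\title{Arithmetic Hirzebruch-Zagier cycles\\ and the Euler characteristic of a tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In this paper we give a short proof of a theorem of Terstiege \cite{T2}, conjectured by Kudla and Rapoport. It identifies the triple intersection multiplicities of arithmetic Hirzebruch-Zagier cycles at an inert prime with Fourier coefficients of the central derivative of an Eisenstein series on $\Sp_6$. In our proof, the contribution of a degenerate intersection comes from the Euler characteristic of a finite tree.

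The theorem is part of Kudla's program \cite{Ku}. For intersections of dimension zero, Kudla and Rapoport \cite{KR2} deduced it from the formula of Gross and Keating \cite{GK}. We know of two proofs of the general case. Terstiege determines the special fibres of the cycles by means of displays, proves that their difference divisors are regular, and computes on these divisors case by case. He starts from \cite{KR2} and from his work \cite{T1} on the Drinfeld space, and he compares the outcome with Katsurada's explicit formula for representation densities. Li and Zhang \cite{LZ2} treat all dimensions. They reduce the horizontal part of the problem to \cite{GK}, and they handle the vertical part by a partial Fourier transform and a classification of invariant distributions. This method also underlies the recent paper \cite{HZ} of He and Zhu. Our proof uses none of these tools. In particular it needs neither quasi-canonical liftings nor \cite{GK}, and the case of dimension zero is proved along the way.

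\medskip
Let us state the results. The global definitions are recalled in section 1.

Let $V$ be a rational quadratic space of signature $(2,2)$. Let $p\neq2$ be a prime which is inert in the discriminant field of $V$ and at which $V$ has a self-dual lattice. Let $\M$ be the associated Hilbert-Blumenthal surface over $\Zlp$, of sufficiently small level $K=K_pK^p$. We consider three special cycles $Z_i=Z(t_i,\omega_i)$. Their fibre product over $\M$ is a disjoint union of schemes $Z_T$, indexed by the fundamental matrix $T\in\Sym_3(\Zlp)$ of the three special endomorphisms. Fix a nonsingular $T$ with $Z_T\neq\emptyset$, and put
\[
\chi_T(Z_1,Z_2,Z_3)=\chi(Z_T,\OO_{Z_1}\Lten\OO_{Z_2}\Lten\OO_{Z_3}).
\]
Let $E(g,s,\Phi)$ be the incoherent Siegel-Eisenstein series attached to $\omega=\omega_1\times\omega_2\times\omega_3$, and let $W_T^2$ be the holomorphic Whittaker function of weight $2$.

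\begin{The}\label{main}
For every $h\in\Sp_6(\R)$ we have
\[
E'_T(h,0,\Phi)=-\frac12\log(p)\cdot\kappa\cdot\chi_T(Z_1,Z_2,Z_3)\cdot W_T^2(h),
\]
where $\kappa=\vol(\SO(V')(\R))\vol(\pr(K))$ is the volume constant specified in section 6.
\end{The}

This is \cite[Theorem 0.1]{T2}. The assumption made there that $\omega$ is locally centrally symmetric will not be needed.

\medskip
The substance of the theorem is local. Let $V'_p$ be the quadratic space of special endomorphisms of a supersingular $p$-divisible group. A nondegenerate lattice $L\subset V'_p$ of rank $3$ has a local intersection multiplicity $\Int(L)$. For an integral lattice $L$ we write $\rk_p(L)$ for the rank of its quadratic form modulo $p$. This rank is at most $2$.

\begin{The}\label{count}
Let $n_i$ be the number of integral lattices $L'$ with $\rk_p(L')=i$ which contain $L$ with finite index. Then
\[
\Int(L)=n_2+2n_1+2(1-p)n_0.
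\]
\end{The}

Representation densities have a classical expansion over the same lattices $L'$. Comparing term by term, we obtain the next statement, from which Theorem \ref{main} follows by standard arguments.

\begin{The}\label{dens}
Let $S=\diag(1,-1,1,-\Delta)$, where $\Delta\in\Zp^\times$ is a nonsquare. If $L$ has fundamental matrix $T\in\Sym_3(\Zp)$, then
\[
\Int(L)=-\frac{p^4}{(p^2+1)(p^2-1)}\,\alpha'_p(S,T).
\]
\end{The}

To prove Theorem \ref{count}, we apply M\"obius inversion over lattices to all multiplicities and call the results \emph{primitive}. Let $M$ be a lattice of rank $2$ with $\rk_p(M)=0$, and let $Z(M)$ be the curve on which the elements of $M$ deform. There are three steps.
\begin{enumerate}[1.]
\item A look at Tate modules shows that the horizontal components of $Z(M)$ have primitive multiplicity $0$. So they never have to be described (Lemma \ref{horiz}).
\item Every projective line in $Z(M)$ has primitive multiplicity $1$. This follows by writing one ternary lattice as $M\oplus\Zp u$ in two ways. The only intersection which we compute directly is a quotient of the ring of Witt vectors (Lemma \ref{canon}, Proposition \ref{one}).
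\item For $\rk_p(L)=0$, the lines in $Z(L)$ form a finite tree. A double count shows that a vertex of valency $d$ contributes $(1-p)(2-d)$ to the primitive intersection multiplicity. The total is therefore $2(1-p)$, whatever the shape of the tree (Theorem \ref{prim}).
\end{enumerate}

Several ideas are taken from earlier work. Terstiege \cite[section 4]{T2} proves independence of the basis two vectors at a time, as we do, and he measures vertical multiplicities by intersecting with the cycle of a unit vector. Primitive cycles, the use of Tate modules to restrict horizontal components, and the degrees of special divisors on the supersingular lines occur in \cite{LZ1} and \cite{LZ2}. Our identity (\ref{fourier}) is a finite form of the Fourier invariance found there, and Proposition \ref{one} has a unitary counterpart in \cite[section 5.4]{LZ1}. Primitive intersection numbers are compared with primitive densities by He, Shi and Yang \cite{HSY}, and the role of the lattice expansion of densities in intersection theory was brought out by Cho and Yamauchi \cite{CY}. What we believe to be new are the arguments of steps 2 and 3.

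We quote the uniformization and the point set of the supersingular locus (section 2), Grothendieck-Messing theory, and standard facts on quadratic lattices and local Whittaker functions. No result of \cite{T1}, \cite{T2} or \cite{LZ2} is used, and no intersection number is taken from the literature.

\tableofcontents

\section{Special cycles on Hilbert-Blumenthal surfaces}

This section fixes the global setting, which is that of \cite[sections 1--3]{KR2}.

Let $k$ be the center of the even Clifford algebra of $V$. It is a real quadratic field in which $p$ is inert. Let $G=\GSpin(V)$, with spinor norm $\nu$ and projection $\pr:G\to\SO(V)$. As in \cite{KR2}, we fix a positive involution $*$ of the Clifford algebra $C(V)$ and a self-dual $\Zlp$-lattice $\Lambda_V\subset V$ stable under $*$. Let $\OO_C$ be the Clifford algebra of $\Lambda_V$ and $\OO_k$ the integral closure of $\Zlp$ in $k$. The form on $\Lambda_V\otimes\Zp$ has matrix $S$. Let $K_p\subset G(\Qp)$ be the hyperspecial subgroup defined by $\Lambda_V$, and let $K^p\subset G(\A_f^p)$ be compact, open and sufficiently small.

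The scheme $\M$ classifies tuples $(A,\lambda,\iota,\overline{\eta^p})$. Here $A$ is an abelian scheme of dimension $8$ up to prime-to-$p$ isogeny, $\lambda$ is a $\Zlp^\times$-class of $p$-principal polarizations, $\iota$ is an action of $\OO_C\otimes\OO_k$ compatible with the involutions and subject to the determinant condition, and $\overline{\eta^p}$ is a $K^p$-level structure. It is smooth of relative dimension $2$ over $\Zlp$.

\begin{Def}
An element $j\in\End(A)\otimes\Zlp$ is \emph{special} if it is fixed by the Rosati involution, commutes with $\OO_C$, and is conjugate-linear for $\OO_k$. Then $j^2$ is a scalar $Q(j)$. Let $t\in\Q^\times$, and let $\omega_0\subset V(\A_f^p)$ be compact, open and $K^p$-stable. The \emph{special cycle} $Z(t,\omega_0)$ classifies points of $\M$ together with a special $j$ such that $Q(j)=t$ and $\eta j\eta^{-1}\in\omega_0$ for $\eta\in\overline{\eta^p}$.
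\end{Def}

Special cycles are finite and unramified over $\M$. The \emph{fundamental matrix} of a tuple $(j_a)$ has the entries $\frac12(Q(j_a+j_b)-Q(j_a)-Q(j_b))$. Since $T$ is nonsingular, $Z_T$ lies over the supersingular locus of the special fibre \cite[Corollary 3.8]{KR2}. In the definition of $\chi_T$, the tensor products are taken over $\OO_\M$, and $\chi$ is the alternating sum of the lengths of the cohomology modules.

We fix a point of $Z_T$ over $\F=\overline{\F}_p$, with abelian variety $A$ and special endomorphisms $\underline j=(j_1,j_2,j_3)$. The special elements of $\End(A)\otimes\Q$ form a positive definite quadratic space $V'$ of dimension $4$. The level structure identifies $V'(\A_f^p)$ with $V(\A_f^p)$. For $G'=\GSpin(V')$, the group $G'(\Q)$ consists of the self-quasi-isogenies of $A$ which respect $\iota$, and $\lambda$ up to a scalar \cite[sections 3, 4]{KR2}. We put $V'_p=V'\otimes\Qp$.

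\section{The formal moduli space and the reduction to a local problem}

In this section we pass to $p$-divisible groups and recall the combinatorics of the supersingular locus.

Let $W=W(\F)$, with Frobenius $\sigma$ and valuation $\nu_p$. We have $A[p^\infty]=\mathcal A^4$, where $\mathcal A$ is principally polarized of height $4$ and carries a self-adjoint action of $\Zpq$. Let $\NN$ be the formal scheme over $W$ called $\M^{HB}$ in \cite{T2}. It classifies principally polarized $p$-divisible groups $X$ with $\Zpq$-action, such that $\Lie X$ is locally free of rank one over $\Zpq\otimes\OO$, together with a quasi-isogeny $\varrho:\mathcal A\to X$ modulo $p$ respecting action and polarization. It is formally smooth of relative dimension $2$ \cite{RZ}.

The space $V'_p$ is the space of self-adjoint elements of $\End(\mathcal A)\otimes\Q$ which are conjugate-linear for $\Zpq$. For a subset $Y\subset V'_p$, the \emph{formal special cycle} $Z(Y)\subset\NN$ is the closed formal subscheme on which $\varrho x\varrho^{-1}$ lifts to an endomorphism of $X$ for all $x\in Y$. It depends only on the $\Zp$-span of $Y$. For a triple $\underline x$ with nonsingular fundamental matrix we put
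\[
\Int(\underline x)=\chi(\NN,\OO_{Z(x_1)}\Lten\OO_{Z(x_2)}\Lten\OO_{Z(x_3)}).
\]
This is finite by Proposition \ref{basis} below.

Allowing $\varrho$ to scale the polarization by a scalar of valuation $i$ gives a formal scheme $\NN^\bullet=\coprod_{i\in\Z}\NN^{(i)}$ with $\NN^{(0)}=\NN$. An element $g\in G'(\Qp)$ shifts the index by $\nu_p(\nu(g))$. Fix $g_0$ with $\nu_p(\nu(g_0))=-1$. The uniformization theorem \cite[chapter 6]{RZ} identifies the completion of $\M\otimes W$ along the supersingular locus with
\begin{equation}\label{unif}
G'(\Q)\backslash\big(\NN^\bullet\times G(\A_f^p)/K^p\big).
\end{equation}
The following count is made as in \cite[section 8]{KR1}.

\begin{Pro}\label{locglob}
Let $\mathcal I=\{g\in G(\A_f^p)/K^p;\ g^{-1}\underline j\in\omega\}$. Then
\[
\chi_T(Z_1,Z_2,Z_3)=\big(\Int(\underline j)+\Int(g_0\underline j)\big)\cdot|\Zlp^\times\backslash\mathcal I|.
\]
\end{Pro}
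\begin{proof}
Define cycles $Z^\bullet(Y)\subset\NN^\bullet$ like $Z(Y)$. By the Serre-Tate theorem, the pullback of $Z_i$ to $\NN^\bullet\times\{g\}$ is the disjoint union of the $Z^\bullet(x)$ with $x\in V'$, $Q(x)=t_i$ and $g^{-1}x\in\omega_i$. Thus $Z_T\otimes W$ is the quotient by $G'(\Q)$ of the disjoint union of the $Z^\bullet(\underline x)\times\{g\}$, where $\underline x\in V'^3$ has fundamental matrix $T$ and $g^{-1}\underline x\in\omega$. The Tor sheaves correspond, because the quotient map in (\ref{unif}) is \'etale.

By Witt's theorem, $\SO(V')(\Q)=G'(\Q)/\Q^\times$ acts simply transitively on the triples with matrix $T$. Hence $Z_T\otimes W=\Q^\times\backslash(Z^\bullet(\underline j)\times\mathcal I)$. Now $\Zlp^\times$ acts trivially on $\NN^\bullet$, and $p$ shifts the index by $2$. So we get $|\Zlp^\times\backslash\mathcal I|$ copies of the part of $Z^\bullet(\underline j)$ of index $0$ or $1$. Finally, $g_0$ carries the part of index $1$ to $Z(g_0\underline j)$.
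\end{proof}

Let $H$ be the hyperbolic plane over $\Qp$ and $\Nm$ the norm form of $\Qpq$. By \cite[section 5]{KR2} we have $V'_p\cong H\perp p\,\Nm$, whereas $V_p=V\otimes\Qp\cong H\perp\Nm$. These spaces have the same discriminant and are not isometric. A quaternary space of this discriminant is determined by any nondegenerate ternary subspace, and if it contains $\Nm$, the complement is $H$. Therefore:
\begin{equation}\label{dich}
\text{$V'_p$ contains neither $\Nm$ nor a nondegenerate ternary subspace of $V_p$.}
\end{equation}

By a \emph{lattice} we mean a finitely generated $\Zp$-submodule of $V'_p$, of any rank. It is \emph{integral} if $Q$ takes values in $\Zp$ on it. A \emph{ternary lattice} is a nondegenerate lattice of rank $3$. Lattices of rank $2$ are allowed to be degenerate. An \emph{overlattice} of $L$ is a lattice containing $L$ with finite index. A \emph{unit vector} is a vector $u$ with $Q(u)\in\Zp^\times$.

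We use the lattice model of the Bruhat-Tits tree of $\SO(V'_p)$, see \cite{AN}. Its \emph{vertices} are the lattices $\Lambda$ which are maximal subject to $Q(\Lambda)\subset p\Zp$. Its \emph{edges} are the maximal integral lattices $N$, and incidence is inclusion. Any two edges lie in an apartment. This means that, in suitable coordinates
\begin{equation}\label{coord}
V'_p=\Qpq\times\Qp\times\Qp,\qquad Q(a,b,c)=paa^\sigma-bc,
\end{equation}
they are $N_0$ and $N_n$ for some $n\geq0$, where
\[
N_i=\Zpq\times p^i\Zp\times p^{-i}\Zp,\qquad \Lambda_i=\Zpq\times p^i\Zp\times p^{1-i}\Zp.
\]
The end points of $N_i$ are $\Lambda_i$ and $\Lambda_{i+1}$. For a vertex $\Lambda$, the form $Q/p$ makes $\overline\Lambda=\Lambda/p\Lambda$ a nondegenerate quaternary space of Witt index $1$ over $\F_p$. For $Y\subset\Lambda$, let $d_Y(\Lambda)$ be the number of neighbours of $\Lambda$ which contain $Y$.

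\begin{Lem}\label{tree}
\begin{enumerate}[(i)]
\item The end points $\Lambda,\Lambda'$ of an edge $N$ have index $p$ in $N$, and the complement of $\Lambda\cup\Lambda'$ in $N$ consists of unit vectors. A sublattice of $N$ with $\rk_p=0$ lies in $\Lambda$ or in $\Lambda'$.
\item The map $N\mapsto\ell=pN/p\Lambda$ is a bijection from the edges at $\Lambda$ to the $p^2+1$ isotropic lines of $\overline\Lambda$. A vector $y\in\Lambda$ lies in the other end point of $N$ if and only if $\overline y\perp\ell$. Hence $d_y(\Lambda)$ is $p+1$, $1$ or $p^2+1$, according as $\overline y$ is anisotropic, nonzero isotropic, or zero.
\item A unit vector lies in exactly one edge.
\item A ternary lattice $L$ lies in only finitely many edges. If $L$ is integral with $\rk_p(L)=0$, the vertices containing $L$ span a nonempty finite tree.
\end{enumerate}
\end{Lem}
\begin{proof}
For (i) and (ii) take $N=N_0$, whose end points are given by $p\mid c$ and by $p\mid b$. Note that a group is not a union of two proper subgroups, and that $\Lambda+\Zp\,y/p$ is integral if $\overline y$ is isotropic.

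We have $N_0\cap N_n\subset\Lambda_i$ for $0<i\leq n$. So a vector in two distinct edges lies in every vertex between them. This gives the uniqueness in (iii) and the connectedness in (iv). In both cases existence follows from maximality.

If $L\subset N$, the orthogonal projection of $N$ to $L\otimes\Qp$ lies in the dual lattice $L^\vee$. As $Q(N)\subset\Zp$, the projection to the anisotropic line $L^\perp$ is bounded as well. Thus $N$ lies in a lattice $B$ depending only on $L$, and $pB^\vee\subset pN^\vee\subset N\subset B$. This proves the finiteness.
\end{proof}

We now state the known description of $\NN_{\rm red}$. It is due to Stamm and to Kudla and Rapoport \cite[sections 4, 5, 8]{KR2}. For the indexing by lattices in $V'_p$ see also \cite[sections 5, 6]{HP}, where the duals of our lattices are used.

\begin{Pro}\label{ss}
\begin{enumerate}[(i)]
\item The irreducible components of $\NN_{\rm red}$ are projective lines $\PP_\Lambda$, indexed by the vertices. The superspecial points $z_N$ are indexed by the edges, and $z_N\in\PP_\Lambda$ if and only if $\Lambda\subset N$. For $z\in\NN(\F)$, the set $\{x;\ z\in Z(x)\}$ equals $N$ if $z=z_N$, and it equals $\Lambda$ if $z$ is a non-superspecial point of $\PP_\Lambda$.
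\item Let $D=D_0\oplus D_1$ be the Dieudonn\'e module at $z_N$, graded by the action of $\Zpq$. There are bases $e_1,e_2$ of $D_0$ and $e_3,e_4$ of $D_1$, and coordinates (\ref{coord}) with $N=N_0$, such that $e_2,e_3$ span the Hodge filtration of $D/pD$ and $x=(a,b,c)$ acts by
\[
xe_1=ae_3+ce_4,\qquad xe_2=be_3+pa^\sigma e_4.
\]
\end{enumerate}
\end{Pro}

Part (ii) is \cite[Lemma 5.1, Corollary 5.2]{KR2}, with $e_2$ and $e_4$ divided by $\sqrt\Delta$. By (i), we have $\PP_\Lambda\subset Z(Y)$ if and only if $Y\subset\Lambda$.

\section{On the local equations of formal special cycles}

Let $z\in\NN(\F)$, and let $(R,\mm)$ be the completed local ring at $z$, which is regular of dimension $3$. Let $X$ be the universal $p$-divisible group over $\Spec R$, and let $I(Y)\subset R$ be the ideal of $Z(Y)$. If $px$ is an endomorphism of $X$ over a quotient of $R$, then $x$ is one if and only if $px$ kills $X[p]$ there.

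\begin{Lem}\label{primes}
Let $M$ be a lattice of rank $2$, and let $\pp\supset I(M)$ be a prime ideal of $R$.
\begin{enumerate}[(i)]
\item If $p\in\pp$, then $\pp$ contains the ideal of $\NN_{\rm red}$.
\item If $p\notin\pp$, then the overlattice $\widetilde M=\{x\in M\otimes\Qp;\ I(x)\subset\pp\}$ contains a unit vector, and $I(M)R_\pp=I(\widetilde M)R_\pp$. Moreover $R/\pp$ is finite over $W$, and $\pp$ does not contain $I(L)$ for any ternary lattice $L$.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $E$ be the lattice $\{x;\ I(x)\subset\pp\}$, and let $X_\xi$ be the geometric generic fibre of $X$ over $R/\pp$. If $x\in E$ kills $X_\xi[p]$, then by flatness it kills $X[p]$ over $R/\pp$, so that $x\in pE$. Thus
\begin{equation}\label{inj}
E/pE\hookrightarrow\End(X_\xi[p]),
\end{equation}
and in particular $E$ acts faithfully on $X_\xi$.

(i) By (\ref{unif}) it suffices to show that $X_\xi$ is supersingular. Otherwise its \'etale part is nonzero, and of even height because $\Zpq$ acts. Then $X_\xi$ is the product of its \'etale part and the dual of that part. A self-adjoint endomorphism is determined by its action on the Tate module $\Zpq$ of the \'etale part. An element $x\in E$ acts there by $v\mapsto av^\sigma$ for some $a$, and $Q(x)=aa^\sigma$. Hence $M\otimes\Qp\cong\Nm$, contrary to (\ref{dich}).

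(ii) The Tate module of $X_\xi$ is isomorphic to $\Zpq^2$ with the pairing $\tr_{\Qpq/\Qp}\det(v,w)$. Its conjugate-linear self-adjoint endomorphisms are the maps
\[
v\mapsto\begin{pmatrix}a&b\sqrt\Delta\\ c\sqrt\Delta&a^\sigma\end{pmatrix}v^\sigma,\qquad a\in\Zpq,\quad b,c\in\Zp,
\]
with square $aa^\sigma-\Delta bc$. They form a quadratic $\Zp$-module $E_S$ with matrix $S$. The embedding $E\subset E_S$ and (\ref{dich}) show that $E$ contains no ternary lattice. Since $\widetilde M$ is a direct summand of $E$, (\ref{inj}) shows that $\widetilde M/p\widetilde M$ is a plane in $E_S/pE_S$. This space has Witt index $1$, so $\widetilde M$ contains a unit vector $u$.

The cycle $Z(u)$ contains no line $\PP_\Lambda$. By (i), the only prime containing $\pp$ and $p$ is therefore $\mm$. Thus $R/\pp$ is finite over $W$.

Finally, $X[p]$ is \'etale over $R_\pp$, and an endomorphism of a finite \'etale group scheme over a local ring vanishes if it vanishes at the closed point. For $x\in E$ we apply this to $px$ over $R_\pp/I(px)R_\pp$ and obtain $I(x)R_\pp=I(px)R_\pp$. Since $p^n\widetilde M\subset M$ for some $n$, we get $I(M)R_\pp=I(\widetilde M)R_\pp$.
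\end{proof}

\begin{Pro}\label{basis}
\begin{enumerate}[(i)]
\item For $x\neq0$ the cycle $Z(x)$ is a Cartier divisor (possibly empty). If $x,y$ are linearly independent, their equations form a regular sequence at every point of $Z(x)\cap Z(y)$.
\item If $\underline x$ is a basis of a ternary lattice $L$, then $Z(L)$ is a proper scheme over some $W/p^n$, and $\Int(\underline x)$ depends only on $L$.
\end{enumerate}
\end{Pro}
\begin{proof}
(i) Let $z\in Z(x)$ and $I=I(x)$. Put $B=R/(\mm I+\mm^n)$, with $n$ so large that $IB=I/\mm I$. This ideal has square zero, so $x$ acts on the value at $B$ of the Dieudonn\'e crystal. The Hodge filtration of $X_B$ is Lagrangian and has a basis $f_0,f_1$ with $f_i$ of degree $i$. The two degrees are orthogonal, and $x$ is self-adjoint and exchanges them. So $x$ preserves the filtration exactly where $\langle xf_0,f_1\rangle$ vanishes. By Grothendieck-Messing theory \cite{Me} this element generates $IB$. Hence $I$ is principal, by Nakayama's lemma.

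By Lemma \ref{primes}, $\dim R/(I(x)+I(y))\leq1$ if $x,y$ are independent and $z$ lies on both cycles. As $R$ is regular of dimension $3$, the two equations form a regular sequence. Such a $y$ exists for every $x\neq0$ by Proposition \ref{ss}(i), so $I\neq0$.

(ii) By Lemma \ref{primes}, every prime containing $I(L)$ contains the ideal of $\NN_{\rm red}$. By Lemma \ref{tree}(iv), the support of $Z(L)$ is a finite union of lines and points. This gives the first claim. By (i), $\OO_{Z(x_1)}\Lten\OO_{Z(x_2)}=\OO_{Z(\Zp x_1+\Zp x_2)}$. Thus $\Int(\underline x)$ is invariant under $\GL_2(\Zp)$ acting on $x_1,x_2$. It is also invariant under permutations, and these operations generate $\GL_3(\Zp)$.
\end{proof}

From now on we write $\Int(L)$. It is zero unless $L$ is integral. The next lemma is our only direct computation. It is a form of the simplest case of \cite{G}, the canonical lifting for an unramified quadratic extension.

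\begin{Lem}\label{canon}
If $L$ is an integral ternary lattice with $\rk_p(L)=2$, then $\Int(L)$ is the number of integral overlattices of $L$. For every edge $N$, the cycle $Z(N)$ is the reduced point $z_N$.
\end{Lem}
\begin{proof}
The lattice $L$ lies in a unique edge $N$, and we use Proposition \ref{ss}(ii) at $z_N$. Since $Q\equiv-bc$ on $N$, the condition $\rk_p(L)=2$ means that $L$ has a basis
\[
x_1=(a_1,1,0),\qquad x_2=(a_2,0,1),\qquad x_3=(a_3,0,0).
\]
The cycle $Z(x_1,x_2)$ is supported at $z_N$, because $x_1+x_2$ is a unit vector.

Let $B$ be $W/p^n$ or $\F[\epsilon]/(\epsilon^2)$. Its maximal ideal $\mm_B$ has nilpotent divided powers, as $p\neq2$. By Grothendieck-Messing theory, the lifts of $z_N$ to $B$ correspond to the filtrations $\langle e_2+se_1,\ e_3+te_4\rangle$ of $D\otimes B$ with $s,t\in\mm_B$. Such a lift lies on the cycle of $(a,b,c)\in N$ if and only if
\[
pa^\sigma+cs-bt-ast=0.
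\]
For $x_1$ and $x_2$ the equations are $t=pa_1^\sigma-a_1st$ and $s=-pa_2^\sigma+a_2st$. They have exactly one solution for each $B$. Thus $Z(x_1,x_2)$ is unramified over $W$ and has a $W$-point, so it equals $\Spf W$. At this point $s,t\in pW$. Hence the equation $pa_3^\sigma-a_3st$ of $Z(x_3)$ has valuation $1+\nu_p(a_3)$, and
\[
Z(L)=\Spec W/p^{1+\nu_p(a_3)},\qquad\Int(L)=1+\nu_p(a_3).
\]
Every integral overlattice of $L$ lies in $N$, by Lemma \ref{tree}(iii). So these overlattices are the $\langle x_1,x_2,p^{-i}x_3\rangle$ with $0\leq i\leq\nu_p(a_3)$. This proves the first claim. For the second take $a_1=a_2=0$ and $a_3=1$.
\end{proof}

\section{On the intersection of two formal special cycles}

In this section we express $\Int(L)$ through the components of $Z(M)$, for a direct summand $M\subset L$ of rank $2$, and then remove the horizontal components.

By a \emph{curve} $C\subset\NN$ we mean either a line $\PP_\Lambda$ or a \emph{horizontal curve} $\Spf R/\pp$, where $R/\pp$ is a domain which is finite and flat over $W$. Let $m_C(M)$ be the multiplicity of $C$ in $Z(M)$. For a line this is the length of $\OO_{Z(M)}$ at its generic point, and for a horizontal curve it is the length of $R_\pp/I(M)R_\pp$. Put $(C,Z(x))=\chi(\OO_C\Lten\OO_{Z(x)})$. This is defined unless $C$ is horizontal and lies in $Z(x)$. For $C=\PP_\Lambda$ we write $m_\Lambda(M)$ and
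\[
c_\Lambda(x)=(\PP_\Lambda,Z(x))=\deg\big(\OO(Z(x))|_{\PP_\Lambda}\big).
\]

\begin{Lem}\label{cycle}
If $L=M\oplus\Zp x$ is ternary, then $\Int(L)=\sum_{C\subset Z(M)}m_C(M)\,(C,Z(x))$, and almost all terms vanish.
\end{Lem}
\begin{proof}
Choose a quasi-compact open $U\subset\NN$ containing all lines which meet $Z(L)$, and let $Y=Z(M)\cap U$. By Proposition \ref{basis}, the function $\mathcal G\mapsto\chi(\mathcal G\Lten\OO_{Z(x)})$ is defined and additive on coherent $\OO_Y$-modules. It vanishes on modules of finite length, and its value on $\OO_Y$ is $\Int(L)$.

Let $\mathcal G_0\subset\OO_Y$ be the $p$-power torsion. The associated primes of the completed stalks of $\OO_Y/\mathcal G_0$ do not contain $p$. By Lemma \ref{primes}(ii) these stalks are finite over $W$. So $\OO_Y/\mathcal G_0$ is supported at finitely many points, and modulo modules of finite length its class is $\sum m_C(M)[\OO_C]$, summed over the horizontal curves in $Y$. The sheaf $\mathcal G_0$ lives on some $Y\otimes W/p^n$, which by Lemma \ref{primes}(i) is a noetherian scheme of dimension at most $1$. Its class is therefore $\sum m_\Lambda(M)[\OO_{\PP_\Lambda\cap U}]$, again modulo modules of finite length. The claim follows by additivity.
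\end{proof}

\begin{Lem}\label{degree}
For each vertex $\Lambda$ there is an integer $\theta_\Lambda$ such that, for all $x\neq0$,
\[
c_\Lambda(x)=\begin{cases}
1-p+\theta_\Lambda&\text{if $x\in\Lambda$,}\\
1&\text{if $x\notin\Lambda$ and $x$ lies in an edge at $\Lambda$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{Lem}
We will see in section 5 that $\theta_\Lambda=0$.
\begin{proof}
Let $x\notin\Lambda$. By Proposition \ref{ss}(i), $Z(x)$ meets $\PP_\Lambda$ only at points $z_N$ with $N=\Lambda+\Zp x$. If this lattice is an edge, then $\PP_\Lambda\cap Z(x)\subset Z(N)$ is one reduced point, by Lemma \ref{canon}.

It remains to show that $c_\Lambda$ is constant on $\Lambda\setminus\{0\}$. It suffices to compare linearly independent $x,x'\in\Lambda$. Put $y=x-x'$. Then $Z(x)\cap Z(y)=Z(x')\cap Z(y)$, and this is a Cartier divisor on $Z(y)$ by Proposition \ref{basis}(i). Hence $\OO(Z(x))$ and $\OO(Z(x'))$ are isomorphic on $Z(y)$, which contains $\PP_\Lambda$.
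\end{proof}

\begin{Def}
Let $f$ be one of the functions $\Int$ and $m_C$. Its \emph{primitive part} $f^\circ$ is defined by
\[
f(L)=\sum_{L'\text{ overlattice of }L}f^\circ(L'),
\]
together with the requirement that $f^\circ(L)=0$ if $f$ vanishes on all overlattices of $L$.
\end{Def}

Only finitely many overlattices of a given lattice have $f\neq0$. For $\Int$ they lie in $L^\vee$, and for $m_C$ they lie in the lattice attached to a point of $C$ by Proposition \ref{ss}(i). So $f^\circ$ exists and is unique, by descending induction. Note that $m_\Lambda^\circ(M)=0$ unless $M\subset\Lambda$.

\begin{Lem}\label{horiz}
If $M$ is integral with $\rk_p(M)=0$, then $m_C^\circ(M)=0$ for every horizontal curve $C$.
\end{Lem}
\begin{proof}
We may assume that $C\subset Z(M)$. By Lemma \ref{primes}(ii), an overlattice $M'$ of $M$ has $m_C(M')=m_C(\widetilde M)$ if $M'\subset\widetilde M$, and $m_C(M')=0$ otherwise. Hence $m_C^\circ(M')=0$ for all $M'\neq\widetilde M$. But $M\neq\widetilde M$, since $\widetilde M$ contains a unit vector.
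\end{proof}

\begin{Pro}\label{key}
Let $L=M\oplus\Zp x$ be ternary, where $M$ is integral with $\rk_p(M)=0$. Then
\[
\Int^\circ(L)=\sum_{\Lambda\supset M}m_\Lambda^\circ(M)\,g_\Lambda,\qquad
g_\Lambda=c_\Lambda(x)-\sum_{y\in M/pM}c_\Lambda\Big(\frac{x+y}{p}\Big).
\]
If $x\notin\Lambda$, then $g_\Lambda=c_\Lambda(x)$.
\end{Pro}
\begin{proof}
For an overlattice $M'$ of $M$, let $\phi(M',x)$ be the sum of $\Int^\circ(L')$ over the overlattices $L'$ of $L$ with $L'\cap(M\otimes\Qp)=M'$. Then
\[
\sum_{M''\supset M'}\phi(M'',x)=\Int(M'\oplus\Zp x)=\sum_{M''\supset M'}\ \sum_{C\subset Z(M)}m_C^\circ(M'')\,(C,Z(x)),
\]
by Lemma \ref{cycle}. These sums are finite, and the identity holds for every $M'$, so the terms for each $M''$ agree. With Lemma \ref{horiz} we get
\[
\phi(M,x)=\sum_{\Lambda\supset M}m_\Lambda^\circ(M)\,c_\Lambda(x).
\]
The same holds with $(x+y)/p$ in place of $x$. If $L'$ occurs in $\phi(M,x)$, then $L'/M$ is free of rank one. So either $L'=L$, or $L'$ contains $(x+y)/p$ for exactly one $y\in M/pM$. Therefore
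\[
\Int^\circ(L)=\phi(M,x)-\sum_{y\in M/pM}\phi\big(M,(x+y)/p\big),
\]
which is the formula. If $x\notin\Lambda$, then $(x+y)/p\notin p^{-1}\Lambda$, so this vector lies in no edge at $\Lambda$.
\end{proof}

\section{Calculation of the primitive multiplicities}

The left hand side of Proposition \ref{key} does not depend on the decomposition $L=M\oplus\Zp x$. We use this to determine first $m_\Lambda^\circ(M)$ and then $\theta_\Lambda$.

\begin{Pro}\label{one}
For every vertex $\Lambda$ and every lattice $M\subset\Lambda$ of rank $2$ we have $m_\Lambda^\circ(M)=1$.
\end{Pro}
\begin{proof}
We use induction on the largest $r$ with $M\subset p^r\Lambda$. By Lemma \ref{tree}(ii) there is a neighbour $\Lambda'$ of $\Lambda$ with $M\not\subset p^r\Lambda'$. Let $N$ be the edge joining them.

Choose a unit vector $u\in N$ such that $L=M\oplus\Zp u$ is ternary. This is possible. Indeed, $V'_p$ has Witt index $1$, so $M$ is orthogonal to an anisotropic vector and lies in a nondegenerate hyperplane. Thus the determinant of $L$ is a nonzero polynomial in $u$, and it cannot vanish on the open set of unit vectors of $N$. Since $N$ is the only edge containing $u$, Proposition \ref{key} and Lemma \ref{degree} give
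\begin{equation}\label{edge}
\Int^\circ(M\oplus\Zp u)=m_\Lambda^\circ(M)+m_{\Lambda'}^\circ(M).
\end{equation}

Let $r=0$. Then $m_{\Lambda'}^\circ(M)=0$. In the hyperbolic plane $N/(\Lambda\cap\Lambda')$, the image of $M$ is an isotropic line and that of $u$ is anisotropic. So $\rk_p(L)=2$, and the same holds for all integral overlattices of $L$. By Lemma \ref{canon} we have $\Int^\circ(L)=1$, and hence $m_\Lambda^\circ(M)=1$.

Let $r>0$. Then $M\subset\Lambda'$, and $m_{\Lambda'}^\circ(M)=1$ by induction. Let $y_1,y_2$ be a basis of $M$. The vector $pu$ lies in $\Lambda\cap\Lambda'$, but neither in $p\Lambda$ nor in $p\Lambda'$. So each of $p\Lambda$ and $p\Lambda'$ contains $y_1+npu$ for at most one class of $n$ modulo $p$. As $p\geq3$, we can choose $n$ such that
\[
M'=\langle y_1+npu,\ y_2\rangle\subset\Lambda\cap\Lambda'
\]
lies in neither. The case $r=0$ gives $m_\Lambda^\circ(M')=m_{\Lambda'}^\circ(M')=1$. But $M'\oplus\Zp u=M\oplus\Zp u$. Applying (\ref{edge}) to both $M$ and $M'$, we find $m_\Lambda^\circ(M)+1=2$.
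\end{proof}

The following statement is equivalent to Theorem \ref{count}.

\begin{The}\label{prim}
For an integral ternary lattice $L$ we have
\[
\Int^\circ(L)=\begin{cases}
1&\text{if $\rk_p(L)=2$,}\\
2&\text{if $\rk_p(L)=1$,}\\
2(1-p)&\text{if $\rk_p(L)=0$.}
\end{cases}
\]
\end{The}
\begin{proof}
Since $L$ lies in an edge, $\rk_p(L)\leq2$. The first case follows from Lemma \ref{canon}.

Let $\rk_p(L)=1$. Write $L=M\perp\Zp u$ with a unit vector $u$ and $\rk_p(M)=0$. Let $N\supset L$ be an edge, with end points $\Lambda,\Lambda'$. The image of $M$ in the hyperbolic plane $N/(\Lambda\cap\Lambda')$ is isotropic and orthogonal to an anisotropic vector, so it is zero. Thus $M\subset\Lambda\cap\Lambda'$. Formula (\ref{edge}) holds as before, and it gives $\Int^\circ(L)=2$.

Let $\rk_p(L)=0$. Choose any decomposition $L=M\oplus\Zp x$, and let $\mathcal T$ be the finite tree of vertices containing $L$. By Propositions \ref{key} and \ref{one},
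\[
\Int^\circ(L)=\sum_{\Lambda\supset M}g_\Lambda.
\]

\emph{Vertices outside $\mathcal T$.} If $\Lambda'\supset M$ and $x\notin\Lambda'$, then $g_{\Lambda'}$ is the number ($0$ or $1$) of edges at $\Lambda'$ which contain $L$. By Lemma \ref{tree}(i), these are the edges joining $\Lambda'$ to a vertex of $\mathcal T$. Counting them from the other end, we see that the vertices outside $\mathcal T$ contribute
\begin{equation}\label{outer}
\sum_{\Lambda\in\mathcal T}\big(d_M(\Lambda)-d_L(\Lambda)\big).
\end{equation}

\emph{Vertices in $\mathcal T$.} Fix $\Lambda\in\mathcal T$, and write $d_Y$ for $d_Y(\Lambda)$. Comparing the three cases of Lemma \ref{tree}(ii) with those of Lemma \ref{degree}, we find
\begin{equation}\label{fourier}
c_\Lambda(v/p)=\frac{p+1-d_v}{p}+\theta_\Lambda\mathbf 1_{p\Lambda}(v)\qquad\text{for }0\neq v\in\Lambda.
\end{equation}
Now count the pairs $(y,\ell)$, where $y\in M/pM$ and $\ell\subset\overline\Lambda$ is an isotropic line orthogonal to $x+y$. A line not orthogonal to $M$ occurs $p$ times, a line orthogonal to $L$ occurs $p^2$ times, and the remaining lines do not occur. Hence
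\[
\sum_{y\in M/pM}d_{x+y}=p\,(p^2+1-d_M)+p^2d_L.
\]
Let $n_\Lambda$ be the number of $y\in M/pM$ with $x+y\in p\Lambda$. Summing (\ref{fourier}) over $v=x+y$, we obtain
\begin{equation}\label{inner}
g_\Lambda=(1-p+\theta_\Lambda)-(p-1+d_M-pd_L+\theta_\Lambda n_\Lambda).
\end{equation}

When we add (\ref{outer}) and (\ref{inner}), the terms $d_M$ cancel, and $\Lambda$ contributes
\[
(1-p)\big(2-d_L(\Lambda)\big)+\theta_\Lambda(1-n_\Lambda).
\]
Here $d_L(\Lambda)$ is the valency of $\Lambda$ in $\mathcal T$. A nonempty finite tree has one more vertex than it has edges, so $\sum_{\Lambda\in\mathcal T}(2-d_L(\Lambda))=2$. Therefore
\begin{equation}\label{total}
\Int^\circ(L)=2(1-p)+\sum_{\Lambda\in\mathcal T}\theta_\Lambda(1-n_\Lambda).
\end{equation}

It remains to show that $\theta_\Lambda=0$ for every vertex $\Lambda$. Choose coordinates with $\Lambda=\Lambda_0$, and apply (\ref{total}) to the lattice $L$ spanned by
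\[
y_1=(0,1,0),\qquad y_2=(0,0,p),\qquad y_3=(p,0,0).
\]
Its image in $\overline\Lambda$ has anisotropic orthogonal complement, so $\mathcal T=\{\Lambda\}$. The decomposition $M=\langle y_1,y_2\rangle$, $x=y_3$ has $n_\Lambda=1$. The decomposition $M=\langle y_1,y_3\rangle$, $x=y_2$ has $n_\Lambda=0$. Both compute $\Int^\circ(L)$, so $\theta_\Lambda=0$.
\end{proof}

For example, a lattice with matrix $\diag(p,-p,p)$ has $n_0=1$, $n_1=0$ and $n_2=p+1$ in Theorem \ref{count}, so that $\Int(L)=3-p$.

\section{The comparison with representation densities and Eisenstein series}

In this section we deduce Theorems \ref{dens} and \ref{main}. Let $S_r=\diag(S,1_r,-1_r)$, of size $m=4+2r$. For nonsingular $T\in\Sym_3(\Zp)$, the representation density is
\[
\alpha_p(S_r,T)=\frac{\vol\{x\in M_{m,3}(\Zp);\ S_r[x]\in\Omega\}}{\vol(\Omega)},\qquad\Omega=T+p^n\Sym_3(\Zp),\quad n\gg0,
\]
where the integral matrices have volume $1$. It equals $A_{S,T}(p^{-r})$ for a polynomial $A_{S,T}$, and by definition $\alpha'_p(S,T)=A'_{S,T}(1)$.

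\begin{proof}[Proof of Theorem \ref{dens}]
We recall the reduction to primitive representations, cf.\ \cite[chapter 5]{Ki} and \cite{CY}. Each $x$ above factors as $x'g$, where $x'$ has rank $3$ modulo $p$ and $g\in M_3(\Zp)$ is unique up to $\GL_3(\Zp)$ on the left. The classes $g$ which occur correspond to integral overlattices $L'=Lg^{-1}$. The substitution multiplies volumes by $|\det g|^m$ on $M_{m,3}$ and by $|\det g|^4$ on $\Sym_3$. At $x'$ the map $x\mapsto S_r[x]$ is smooth over $\Zp$. With $X=p^{-r}$, Hensel's lemma therefore gives
\[
\alpha_p(S_r,T)=\sum_{L'}X^{2\nu_p([L':L])}\beta(L'),
\]
where $p^{3m-6}\beta(L')$ is the number of injective isometries from $L'/pL'$ to $(\F_p^m,S_r)$.

We count these isometries by choosing the images of an orthogonal basis one after the other, anisotropic vectors first. After an anisotropic vector $v$ one passes to $v^\perp$, and after an isotropic one to $v^\perp/v$. In a nondegenerate space of dimension $d$ over $\F_p$, the number of nonzero vectors with a given value of the form is $p^{d-1}$ times the following factor \cite[chapter 1]{Ki}:
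\[
\begin{array}{c|cc}
&\text{nonzero value}&\text{value }0\\ \hline
d=2e&1-\varepsilon p^{-e}&(1-\varepsilon p^{-e})(1+\varepsilon p^{1-e})\\
d=2e+1&1+\varepsilon p^{-e}&1-p^{-2e}
\end{array}
\]
Here $\varepsilon$ is $1$ or $-1$ according as the space ($d$ even), or the complement of the vector ($d$ odd), is split or not. The number $\beta(L')$ is the product of three such factors. The space $(\F_p^m,S_r)$ is not split. If $\rk_p(L')=2$, the nondegenerate part of $L'/pL'$ is hyperbolic, because $L'$ lies in an edge. We obtain
\[
\beta(L')=(1+p^{-2}X)(1-p^{-2}X^2)\cdot\begin{cases}
1-X&\text{if $\rk_p(L')=2$,}\\
1-X^2&\text{if $\rk_p(L')=1$,}\\
(1-X^2)(1-pX)&\text{if $\rk_p(L')=0$.}
\end{cases}
\]
At $X=1$ the last factor vanishes, with derivative $-1$, $-2$ and $-2(1-p)$ respectively. Hence $A_{S,T}(1)=0$, and by Theorem \ref{count}
\[
\alpha'_p(S,T)=-(1-p^{-4})\big(n_2+2n_1+2(1-p)n_0\big)=-(1-p^{-4})\Int(L).\qedhere
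\]
\end{proof}

We return to the global situation. Let $\varphi_\infty$ be the Gaussian on $V'(\R)^3$, let $\varphi_p$ be the characteristic function of $(\Lambda_V\otimes\Zp)^3$, and let $\varphi^p$ be that of $\omega$. The group $\Sp_6(\A)$ acts on $\varphi=\varphi_\infty\otimes\varphi_p\otimes\varphi^p$ through the Weil representations for the standard additive character. Let $\Phi(s)$ be the standard section of the induced representation $I_3(s,\chi_V)$ with $\Phi(g,0)=(g\cdot\varphi)(0)$. With $P$ the Siegel parabolic,
\[
E(g,s,\Phi)=\sum_{\gamma\in P(\Q)\backslash\Sp_6(\Q)}\Phi(\gamma g,s),\qquad W_T^2(h)=(h\cdot\varphi_\infty)(\underline j).
\]
We use three standard facts.
\begin{enumerate}[(a)]
\item For factorizable $\Phi$ and nonsingular $T$, the coefficient $E_T(g,s,\Phi)$ is the product of the local Whittaker functions $W_{T,v}(g_v,s,\Phi_v)$. These are entire, and for almost all primes $l$ they equal $(1-\chi_V(l)l^{-s-2})(1-l^{-2s-2})$, so the product converges near $s=0$. Moreover $W_{T,p}(1,s,\Phi_p)=A_{S,T}(p^{-s})$. See \cite{Ku}, in particular its appendix.
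\item (Local Siegel-Weil formula, \cite[Proposition 5.3.3]{KRY}, \cite[section 2.2]{BY}.) Let $U$ be a quaternary quadratic space over $\Q_v$, and let $\underline x\in U^3$ have nonsingular fundamental matrix $T$. The orbit map identifies $\SO(U)$ with the fibre of $U^3\to\Sym_3(\Q_v)$ over $T$. The quotient of the self-dual measures is a Haar measure $\mu_v$ on $\SO(U)$ which is independent of $\underline x$ and $T$. If $\Phi_v$ is attached to a Schwartz function $\varphi_v$ on $U^3$, then
\[
W_{T,v}(h,0,\Phi_v)=\gamma(U)^3\int_{\SO(U)}(h\cdot\varphi_v)(g^{-1}\underline x)\,d\mu_v(g),
\]
where $\gamma(U)$ is the Weil index.
\item We have $\prod_v\gamma(V'_v)=1$. Further $\gamma(V_p)=1$, as $V_p$ has a self-dual lattice, and $\gamma(V'_p)=-1$, as $V'_p$ has the same discriminant and the opposite Hasse invariant.
\end{enumerate}

We give $\SO(V')(\R)$ the measure $\mu_\infty$ and $\SO(V)(\A_f)$ the measure $c_K^{-1}\prod_l\mu_l$, where
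\[
c_K=[\A_f^\times:\Q^\times(K\cap\A_f^\times)].
\]
This specifies $\kappa=\vol(\SO(V')(\R))\vol(\pr(K))$, which depends only on $V$ and $K$. (The measures are not written out in \cite{T2}, where the constant is fixed by comparison with the case $p\nmid T$. The factor $c_K$ in their normalization is forced: passing to a subgroup of $K$ with the same image under $\pr$ multiplies $\chi_T$ by the index and does not change the Eisenstein series.)

\begin{proof}[Proof of Theorem \ref{main}]
Let $L$ be the $\Zp$-span of $\underline j$. Applying (a) and (b) to $V_p$ and a unimodular matrix $T_0$ gives
\[
\mu_p(\pr(K_p))=\alpha_p(S,T_0)=p^{-6}\,|\SO(S)(\F_p)|=1-p^{-4}.
\]
By (a) and the proof of Theorem \ref{dens}, the factor $W_{T,p}(1,s,\Phi_p)$ vanishes at $s=0$, and
\[
W'_{T,p}(1,0,\Phi_p)=-\log(p)\,\alpha'_p(S,T)=\log(p)\,\mu_p(\pr(K_p))\,\Int(L).
\]
At the other places we apply (b) to $V'_v$ and $\underline x=\underline j$, writing $\varphi^p$ as a finite sum of factorizable functions. Put $\mu^p=\prod_{l\neq p}\mu_l$. By (c), these places contribute the factor
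\[
-\vol(\SO(V')(\R))\cdot W_T^2(h)\cdot\mu^p\{g\in\SO(V)(\A_f^p);\ g^{-1}\underline j\in\omega\}.
\]
The last set consists of $|(\A_f^p)^\times\backslash\mathcal I|$ cosets of $\pr(K^p)$, and each orbit of $(\A_f^p)^\times$ on $\mathcal I$ splits into $c_K$ orbits of $\Zlp^\times$. Multiplying the two factors, we get
\[
E'_T(h,0,\Phi)=-\log(p)\cdot\kappa\cdot\Int(L)\,|\Zlp^\times\backslash\mathcal I|\cdot W_T^2(h).
\]
By Theorem \ref{dens}, $\Int(g_0\underline j)=\Int(\underline j)=\Int(L)$. So Proposition \ref{locglob} gives
\[
\Int(L)\,|\Zlp^\times\backslash\mathcal I|=\tfrac12\,\chi_T(Z_1,Z_2,Z_3),
\]
and the theorem follows.
\end{proof}

\end{document}
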